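\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{{\bf C}}
\newcommand{\D}{{\bf D}}
\newcommand{\N}{{\bf N}}
\newcommand{\pr}{\mathbf P}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Green functions of quadrant walks with large jumps]{Green functions of quadrant walks with large jumps: holonomy and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exactly solvable small step walks in the quarter plane are those with a finite group. We show that the expected extension to larger jumps is false. There is a centered walk with five steps and a finite orbit whose Green function has a generating function that is not even D-algebraic. The same holds for the positive harmonic function of the reverse walk, whereas the mirror image of the walk is D-finite. We identify the missing invariant, a group of matrices with algebraic entries, and deduce a necessary and sufficient condition for a walk with finite orbit to be D-finite in the space variables.
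\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper is about the following problem. Take a random walk on ${\bf Z}^2$ with finitely many steps, and kill it when it leaves the quadrant. When can its Green function and its harmonic function be computed exactly? For steps in $\{-1,0,1\}^2$ the answer depends on the finiteness of a group of symmetries. For larger steps the group is replaced by the orbit of the walk, and the available evidence suggested that a finite orbit would again give a D-finite generating function. We prove that it does not, and we determine the additional condition that is needed.

\subsubsection*{Exact solvability of random walks in cones}
The asymptotic theory of centered walks in cones requires no symmetry. Denisov and Wachtel \cite{DW} construct a positive harmonic function $V$. Duraj, Raschel, Tarrago and Wachtel \cite{DRTW} show that in a convex cone it is unique, and that it governs the Green function at infinity. In these works $V$ is defined as a limit. Closed formulas are known in special situations, see for instance \cite{Ra,HRT}.

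For small steps in the quadrant, exact solvability is well understood. The group of the walk comes from the work of Malyshev, see \cite{FIM}, and was brought into enumeration by Bousquet-M\'elou and Mishna \cite{BMM}. By \cite{BMM,BK,KR,BRS,MR,MM}, a non-trivial unweighted model has a D-finite generating function if and only if its group is finite. Weighted models are treated in \cite{DER}, and their finite groups are studied in \cite{EHR,DR}. Dreyfus, Hardouin, Roques and Singer \cite{DHRS} prove that most models with an infinite group are differentially transcendental.

Much less is known for large steps; the analytic difficulties are described in \cite{FR}. Bostan, Bousquet-M\'elou and Melczer \cite{BBM} introduce the orbit and examine $13110$ models with steps in $\{-2,-1,0,1\}^2$. Of these, $240$ have a finite orbit. They prove D-finiteness for $231$ of them and conjecture it for the other nine, and they prove non-D-finiteness for all but $16$ of the models with an infinite orbit. Further models with a finite orbit are solved by Bousquet-M\'elou, Fusy and Raschel \cite{BFR} and by Bonnet and Hardouin \cite{BH}. All this points to the same dichotomy as for small steps. In dimension three, experiments have cast doubt on it \cite{BBKM}. In the quadrant, to our knowledge, it was open whether a finite orbit implies D-finiteness.

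\subsubsection*{Exit time, Green function and orbit}
Let $\{S(n)\}$ be a random walk on ${\bf Z}^2$ with finitely many steps, and set
\[
P(x,y)=\sum_{k,l}\pr(S(1)=(k,l))\,x^ky^l,\qquad K(x,y)=1-tP(x,y).
\]
Write $\N=\{0,1,\ldots\}$ and let $\D$ be the open unit disc. For $s=(i,j)\in\N^2$, let $\tau_s$ be the exit time of $s+S(n)$ from $\N^2$. The Green function and its generating function are
\begin{align*}
G_t(s,s')&=\sum_{n\ge0}t^n\,\pr(s+S(n)=s',\tau_s>n),\\
Q_s(x,y;t)&=\sum_{k,l\ge0}G_t(s,(k,l))\,x^ky^l.
\end{align*}
The reverse walk is $\{-S(n)\}$. In the centered case we denote its positive harmonic function by $V'$, as in \cite{DRTW}.

A function is \emph{D-algebraic} if, in each of its variables, it satisfies a non-trivial algebraic differential equation with polynomial coefficients. It is \emph{D-finite} if these equations can be chosen linear.

Consider pairs of elements of an algebraic closure of $\C(x,y)$. Two pairs are adjacent if they share their first or their second coordinate and give the same value to $P$. The \emph{orbit} of the walk \cite{BBM} is the connected component of $(x,y)$.

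\subsubsection*{Notations and assumptions on the random walks}
We always assume that
\begin{enumerate}[label=($H\arabic*$),ref=($H\arabic*$)]
\item\label{H1}each coordinate of the walk can both increase and decrease.
\end{enumerate}
The killed walk is then transient, and $G_1(s,s')\le G_1(s,s)$ by time reversal. Hence $Q_s$ is holomorphic on $\D^2$ for $|t|\le1$. Our general criterion uses the following form of the finiteness of the orbit:
\begin{enumerate}[label=($H\arabic*$),ref=($H\arabic*$)]
\setcounter{enumi}{1}
\item\label{H2}$K$ has no repeated factor, and there are non-constant rational functions $R_1,R_2$ such that $R_1(x)=R_2(y)$ on the curve $K(x,y)=0$.
\end{enumerate}
If the orbit is finite, then \ref{H2} holds for all but finitely many $t$; see \cite{BH} for the construction of $R_1$ and $R_2$.

Our examples form the following family. Let $m,M\ge1$ and
\[
L(a)=\sum_{r=0}^M\alpha_ra^{r+1}-\sum_{r=1}^m\beta_ra^{-r},\qquad \alpha_r,\beta_r\ge0,\quad\alpha_M\beta_m>0,\quad L'(1)=1.
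\]
The \emph{Kreweras walk of type $(m,M)$} defined by $L$ has step polynomial
\begin{equation}\label{eq:P}
P(x,y)=\frac{L(x)-L(y)}{x-y}
=\sum_{r=0}^M\alpha_r\sum_{\substack{k+l=r\\k,l\ge0}}x^ky^l+\sum_{r=1}^m\beta_r\sum_{\substack{k+l=r+1\\k,l\ge1}}x^{-k}y^{-l}.
\end{equation}
Type $(1,1)$ is the classical Kreweras walk, whose generating function is algebraic. The orbit of \eqref{eq:P} consists of the ordered pairs of distinct solutions $a$ of
\[
L(a)-aP(x,y)=L(x)-xP(x,y).
\]
It is therefore always finite, of size $(m+M+1)(m+M)$. The simplest example of type $(2,2)$ is $L(a)=(a^3-a^{-2})/5$. This is the uniform walk with steps
\begin{equation}\label{eq:five}
(2,0),\quad(1,1),\quad(0,2),\quad(-2,-1),\quad(-1,-2).
\end{equation}
It is centered, and its orbit has $20$ elements.

\subsubsection*{Main results}
Our first theorem shows that a finite orbit need not produce any differential equation.

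\begin{theorem}\label{thm:pde}
Consider a Kreweras walk of type $(m,M)$ with $m,M\ge2$, and any starting point $s$. Then $Q_s(x,x;t)$ and all its partial derivatives in $x$ and $t$ are algebraically independent over $\C(x,t)$. In particular, although the orbit is finite, $Q_s(x,y;t)$ is neither D-finite nor D-algebraic.
\end{theorem}

The last assertion follows from the first, since a differential equation in $t$ can be divided by a power of $x-y$ and then specialized at $y=x$. The phenomenon persists when $t$ is fixed, and it affects both objects studied in \cite{DRTW}.

\begin{theorem}\label{thm:fixed}
Consider a Kreweras walk of type $(m,m)$ with $m\ge2$, for instance \eqref{eq:five}. None of the following functions of $x$ is D-algebraic:
\begin{enumerate}[label=($\alph*$)]
\item $Q_s(x,x;t)$, for any $s\in\N^2$ and any fixed $t\in(0,1]$;
\item $\sum_{k,l\ge0}V'(k,l)x^{k+l}$, when the walk is centered.
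\end{enumerate}
\end{theorem}

The \emph{mirror walk} has step polynomial $P(x,1/y)$. Its orbit is obtained from the previous one by inverting the second coordinates. Its behavior is the opposite.

\begin{theorem}\label{thm:mirror}
For the mirror image of any Kreweras walk of any type, and any starting point $s$, the series $Q_s(x,y;t)$ is D-finite in $x$, $y$ and $t$. It is given by the double integral \eqref{eq:integral} of an algebraic function.
\end{theorem}

For $m=1$ these are, up to exchanging the axes, the tandem walks solved in \cite{BFR}. Theorems \ref{thm:pde} and \ref{thm:mirror} together show that the isomorphism type of the orbit cannot decide D-finiteness.

The missing information is the way in which points of the orbit enter and leave the unit disc. In Section \ref{sec:general} we encode it in the \emph{holonomy group}. This is a finitely generated group of matrices whose entries are algebraic functions of one variable. Its generators are explicit products of Lagrange interpolation matrices.

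\begin{theorem}\label{thm:criterion}
Consider any walk satisfying \ref{H1}, and fix $t\in(0,1)$ such that \ref{H2} holds. The following are equivalent:
\begin{enumerate}[label=($\alph*$)]
\item for every $s\in\N^2$, the function $Q_s(x,y;t)$ is D-finite in $x$ and $y$;
\item all eigenvalues of all elements of the holonomy group are constant functions.
\end{enumerate}
\end{theorem}

For small steps the holonomy matrices have integer entries in a suitable basis. Condition $(b)$ is then automatic, which explains why it plays no role in the classical theory.

\subsubsection*{Towards a classification for arbitrary steps}
Two questions are left open. We do not decide whether a finite orbit is necessary for D-finiteness when the steps are arbitrary. Nor do we determine the nature of the univariate series $Q_s(0,0;t)$ for the walk \eqref{eq:five}. Note also that our counterexamples have large steps in both directions, so they do not affect the conjecture of \cite{BBM} on the nine models mentioned above.

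\subsubsection*{Methods of proof}
The usual proofs of non-D-finiteness rest on an irrational critical exponent \cite{BRS} or on infinitely many singularities \cite{MR,KR}. Neither is available here. The walk \eqref{eq:five} has correlation $1/2$, hence the same exponent as the classical Kreweras walk, and for fixed $t$ its generating function has finitely many singular points.

We use monodromy instead. The diagonal $Q_s(x,x;t)$ satisfies a linear relation between its values at $m+1$ points. Analytic continuation along a loop therefore acts on these values by an affine map with algebraic coefficients. We find two transvections among these maps which generate an infinite-dimensional Lie algebra over $\C$. As a result, the jets of the branches of the diagonal at a generic point are Zariski dense.

Continuation by means of the functional equation goes back to Malyshev \cite{FIM}. Algebraic matrices attached to loops appear in work of Shanin and Doubravsky on matrix Wiener--Hopf factorization \cite{SD}. The density argument is an elementary instance of an idea from Cassidy's theory of differential algebraic groups \cite{Ca}, and the transform in Section \ref{sec:mirror} is in the spirit of Duren's work on Toeplitz operators \cite{Du}.

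\subsubsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:diag}: a functional equation for the diagonal, and its analytic continuation.
\item Section \ref{sec:trans}: proof of Theorems \ref{thm:pde} and \ref{thm:fixed}.
\item Section \ref{sec:mirror}: proof of Theorem \ref{thm:mirror}.
\item Section \ref{sec:general}: construction of the holonomy group and proof of Theorem \ref{thm:criterion}.
\end{itemize}

\section{Analytic continuation of the diagonal}\label{sec:diag}

In this section and the next one, the walk is given by \eqref{eq:P} with $m,M\ge2$. We treat three cases at once:
\begin{enumerate}[label=(\Alph*)]
\item $t$ varies in a complex neighborhood of a small $t_0>0$, $F=Q_s$ and $\varepsilon=1$;
\item $m=M$, $t\in(0,1]$ is fixed, $F=Q_s$ and $\varepsilon=1$;
\item $m=M$, the walk is centered, $t=1$, $F(x,y)=\sum V'(k,l)x^ky^l$ and $\varepsilon=0$.
\end{enumerate}
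In case (A), curves and loops are those of the parameter $t_0$, and germs are functions of $(z,t)$. In the other cases, germs are functions of $z$ only.

By \cite{DW}, the function $V'$ has polynomial growth and is positive deep inside the quadrant. Since the reverse walk has a step with two positive coordinates, $V'$ is positive on all of $\N^2$.

In all three cases $F$ is holomorphic on $\D^2$, and the part of $KF$ with non-negative exponents equals $\varepsilon x^iy^j$. Hence
\begin{equation}\label{eq:kernel}
(xy)^mK(x,y)F(x,y)=\varepsilon x^{m+i}y^{m+j}+\sum_{k<m}x^kA_k(y)+\sum_{l<m}y^lB_l(x),
\end{equation}
where $k,l\ge0$ and the functions $A_k,B_l$ are holomorphic on $\D$. Moreover
\[
K(x,y)=\frac{\ell(x)-\ell(y)}{x-y},\qquad\text{where }\ell(a)=a-tL(a).
\]

\subsubsection*{Location of the roots}
By the \emph{roots} we mean the $m+M+1$ solutions $a$ of $\ell(a)=z$. They are simple when $z$ belongs to the complement $Z$ of the finite set of critical values of $\ell$. As $z\to\infty$, there are $m$ small roots and $M+1$ large ones, which are equivalent to the determinations of
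\begin{equation}\label{eq:infty}
(t\beta_m/z)^{1/m}\qquad\text{and}\qquad\bigl(-z/(t\alpha_M)\bigr)^{1/(M+1)}.
\end{equation}
As $t\to0$ with $1/2\le|z|\le2$, the roots are uniformly equivalent to the determinations of
\begin{equation}\label{eq:smallt}
(t\beta_m/z)^{1/m},\qquad z,\qquad(t\alpha_M)^{-1/M}.
\end{equation}

\begin{lemma}\label{lem:jordan}
The curve $\Gamma=\ell(\partial\D)$ is a Jordan curve, and $\ell'$ has no zero on $\partial\D\setminus\{1\}$. The number of roots in $\D$ is $m+1$ for $z$ inside $\Gamma$, and $m$ for $z$ outside $\Gamma$.
\end{lemma}

\begin{proof}
If $x\ne y$ lie on $\partial\D$, then $|\sum_{k+l=M}x^ky^l|<M+1$, so $|P(x,y)|<1$. Thus $\ell$ is injective on $\partial\D$ for all $t\in[0,1]$. Deforming $t$ to $0$ shows that $\Gamma$ is positively oriented. The argument principle then gives the number of roots. Finally, $\ell'(a)=1-tP(a,a)$ can vanish on $\partial\D$ only if $t=1$ and $a^M=a^{m+1}=1$. In that case $m=M$, so $a=1$.
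\end{proof}

Fix a base point $z_0\in\Gamma\cap Z$ different from $\ell(1)$, and regard the roots as germs at $z_0$. Exactly one of them, $a_0$, lies on $\partial\D$ at $z_0$. Let $I$ be the set of the $m$ roots inside the circle, and $J$ the set of the $M$ roots outside it. Put $T_0=I\cup\{a_0\}$.

\subsubsection*{The functional equation}
For a finite set $T$, write $\Pi_T(a)=\prod_{p\in T}(a-p)$, and let $h_k(T)$ be the complete homogeneous symmetric polynomial of degree $k$, with $h_k=0$ for $k<0$. The divided difference of a function $g$ is $g[T]=\sum_{p\in T}g(p)/\Pi_T'(p)$. Recall that $(a^k)[T]=h_{k-|T|+1}(T)$. Set
\[
U(a)=a^{2m}\ell'(a)F(a,a).
\]

\begin{proposition}\label{prop:eq}
Let $z\in Z$ lie inside $\Gamma$, let $T$ be the set of roots in $\D$, and put $u_p=U(p)$. Then
\begin{equation}\label{eq:main}
\sum_{p\in T}\frac{u_p}{\Pi_T'(p)^2}=\varepsilon\,h_i(T)h_j(T).
\end{equation}
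\end{proposition}

\begin{proof}
Take the divided difference of \eqref{eq:kernel} over $T$, in $x$ and then in $y$. Since $|T|=m+1$, both sums on the right disappear. On the left, $K(p,q)=0$ for distinct $p,q\in T$, and $K(p,p)=\ell'(p)$.
\end{proof}

\subsubsection*{Configurations and exchanges}
A \emph{configuration} is a set $T$ of $m+1$ roots, together with holomorphic germs $(u_p)_{p\in T}$ at the base point satisfying \eqref{eq:main}. Any $m$ of these germs determine the last one.

The \emph{principal configuration} has $T=T_0$ and $u_p=U(p)$ for $p\in I$. By Proposition \ref{prop:eq}, its last germ equals $U(a_0)$ on the inner side of $\Gamma$.

Given $p\in T$ and a root $b\notin T$, the \emph{exchange} $p\to b$ produces a new configuration. It replaces $p$ by $b$, keeps the other $m$ germs, and defines $u_b$ by \eqref{eq:main}. The coefficients of this formula are holomorphic along every path in $Z$, so exchanges commute with analytic continuation.

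\begin{proposition}\label{prop:exchange}
Every configuration obtained from the principal one by finitely many exchanges is its analytic continuation along some loop in $Z$.
\end{proposition}

\begin{proof}
Since exchanges commute with continuation, loops can be concatenated. It is thus enough to treat a single exchange $p\to b$ of the principal configuration.

Call a loop in $Z$ \emph{outer} (resp.\ \emph{inner}) if, apart from its base point, it lies outside (resp.\ inside) $\Gamma$. Along an outer loop the roots of $I$ stay in $\D$. They are permuted, and they carry their values of $U$ with them. An outer loop sending $a_0$ to $b$ therefore realizes the exchange $a_0\to b$. By \eqref{eq:infty}, a loop around infinity permutes $J\cup\{a_0\}$ cyclically. This settles the case $p=a_0$.

Suppose now that a loop fixes the principal configuration and sends $a_0$ to $p$. It permutes $J$, so it turns the exchanges $a_0\to b$, $b\in J$, into the exchanges $p\to b$, $b\in J$. It remains to show that the loops fixing the principal configuration act transitively on $T_0$.

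First, one such loop fixes $a_0$ and permutes $I$ cyclically. In case (A) we take $\Gamma$ itself and use \eqref{eq:smallt}. In cases (B) and (C) we turn $M+1=m+1$ times around infinity and use \eqref{eq:infty}.

Next, every inner loop fixes the principal configuration, because all the roots of $T_0$ stay in $\D$. We claim that some inner loop moves $a_0$. Otherwise $a_0$ would extend to a holomorphic function on the interior of $\Gamma$, with values in $\D$. It would be bounded away from $0$, since $0$ is a pole of $\ell$. By Lemma \ref{lem:jordan}, the inverse of $\ell|_{\partial\D}$ continues analytically along the connected arc $\Gamma\setminus\{\ell(1)\}$. Hence $|a_0|$ would tend to $1$ at every point of this arc. The maximum principle for bounded functions allows one exceptional boundary point, so it would give $|1/a_0|\le1$ inside $\Gamma$. This is a contradiction.
\end{proof}

\section{Differential transcendence}\label{sec:trans}

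In this section we prove Theorems \ref{thm:pde} and \ref{thm:fixed}.

\subsubsection*{Sketch of the proof}
Three exchanges involving one extra root $b\in J$ bring us back to the set $T_0$. They act on the germs as an affine reflection, whose mirror $\{\psi_b=0\}$ depends only on $b$. When $m\ge2$, products of such reflections are transvections. When $M\ge2$, two different mirrors are available, and the group becomes so large that a differential equation forces the principal configuration onto every mirror. We exclude this by letting $z\to\infty$.

\subsubsection*{Reflections}
We describe a configuration on $T_0$ by the vector
\[
D=(D_p)_{p\in T_0},\qquad D_p=u_p/\Pi_{T_0}'(p)^2.
\]
Let $D^*$ be the vector of the principal configuration, and $(e_p)$ the canonical basis.

Fix $b\in J$ and put $T'=T_0\cup\{b\}$. Given germs $(u_r)_{r\in T'}$, consider the polynomial of degree at most two
\begin{equation}\label{eq:Psi}
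\Psi(\xi)=\sum_{r\in T'}\frac{(r-\xi)^2u_r}{\Pi_{T'}'(r)^2}-\varepsilon\bigl(h_i(T')-\xi h_{i-1}(T')\bigr)\bigl(h_j(T')-\xi h_{j-1}(T')\bigr).
\end{equation}
Since $h_k(T'\setminus\{r\})=h_k(T')-rh_{k-1}(T')$, relation \eqref{eq:main} for the set $T'\setminus\{r\}$ reads $\Psi(r)=0$. Changing $u_r$ adds a multiple of $(\xi-r)^2$ to $\Psi$. In particular
\[
\psi_b(D):=\tfrac12\Psi'(b)
\]
does not depend on $u_b$. It is an affine function of $D$, with linear part
\[
\psi_b^0(D)=\sum_{r\in T_0}\frac{D_r}{b-r}.
\]

\begin{lemma}\label{lem:refl}
For distinct $p,q\in T_0$, the successive exchanges $p\to b$, $q\to p$, $b\to q$ act by
\[
D\longmapsto D-2\psi_b(D)\,n^b_{pq},\qquad n^b_{pq}=\frac{(b-p)(b-q)}{p-q}\,(e_p-e_q).
\]
Moreover $\psi_b^0(n^b_{pq})=1$, so this map is an involution which changes the sign of $\psi_b$.
\end{lemma}

\begin{proof}
Initially $\Psi(b)=0$. The first exchange chooses $u_b$ so that $\Psi(p)=0$. Keeping for the moment the old value of $u_p$, we then have
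\[
\Psi(\xi)=\kappa(\xi-b)(\xi-p),\qquad\kappa=\frac{2\psi_b(D)}{b-p}.
\]
The second exchange modifies $u_p$ so that $\Psi(q)=0$. It therefore adds $\delta(\xi-p)^2$ to $\Psi$, with $\delta=-\kappa(b-q)/(p-q)$. Since $\Pi'_{T'}(p)=(p-b)\Pi'_{T_0}(p)$, the coordinate $D_p$ increases by
\[
\delta(b-p)^2=-2\psi_b(D)\frac{(b-p)(b-q)}{p-q}.
\]
The third exchange modifies only $D_q$, and by \eqref{eq:main} it restores the value of $\sum_rD_r$. The last assertion is a direct computation.
\end{proof}

\subsubsection*{Transvections}
Since $m\ge2$, we can fix $p=a_0$ and two distinct roots $q,r\in I$. Put
\begin{equation}\label{eq:v}
v_b=n^b_{pq}-n^b_{pr}=(b-p)(q-r)\sum_{a\in\{p,q,r\}}\frac{b-a}{\Pi'_{\{p,q,r\}}(a)}\,e_a.
\end{equation}
We view affine maps as linear maps on a space with one more coordinate, so that $\psi_b$ becomes a linear form. Let $N_b=v_b\otimes\psi_b$. Then $N_b^2=0$, and the product of the reflections associated with $n^b_{pq}$ and $n^b_{pr}$ is the transvection $\Id-2N_b$.

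Since $M\ge2$, there is another root $b'\in J$. The divided difference of $a\mapsto(b-a)/(b'-a)$ over $\{p,q,r\}$ equals $(b-b')/\Pi_{\{p,q,r\}}(b')$. So \eqref{eq:v} gives
\[
\psi^0_{b'}(v_b)=\frac{(b-p)(q-r)(b-b')}{(b'-p)(b'-q)(b'-r)}.
\]
It follows that $N_bN_{b'}N_b=c_{qr}N_b$, where
\[
c_{qr}=\psi^0_{b'}(v_b)\,\psi^0_b(v_{b'})=-\frac{(q-r)^2(b-b')^2}{(b-q)(b-r)(b'-q)(b'-r)}.
\]
Consequently, for every scalar germ $\varphi$,
\begin{equation}\label{eq:bracket}
\bigl[[N_b,N_{b'}],\varphi N_b\bigr]=2c_{qr}\,\varphi N_b.
\end{equation}
By \eqref{eq:v}, interchanging $p$ and $r$ multiplies $N_b$ and $N_{b'}$ by non-vanishing scalar germs. Call the resulting matrices $\widetilde N_b$ and $\widetilde N_{b'}$. In the same way,
\begin{equation}\label{eq:bracket2}
\bigl[[\widetilde N_b,\widetilde N_{b'}],\varphi N_b\bigr]=2c_{pq}\,\varphi N_b.
\end{equation}

\begin{lemma}\label{lem:coord}
In cases \textup{(B)} and \textup{(C)}, the function $c_{qr}$ is not constant. In case \textup{(A)}, the Jacobian of $(c_{qr},c_{pq})$ with respect to $(z,t)$ is not identically zero.
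\end{lemma}

\begin{proof}
The function $c_{qr}$ does not vanish on $Z$. By \eqref{eq:infty}, it tends to $0$ as $z\to\infty$ outside $\Gamma$. This proves the first assertion.

In case (A), both functions are convergent Puiseux series in $t$, with coefficients holomorphic in $z$. By \eqref{eq:smallt}, their leading terms are non-zero constant multiples of $z^{-2/m}t^{2/m+2/M}$ and $z^2t^{2/M}$. The two exponent vectors are linearly independent, so the Jacobian in logarithmic coordinates has a non-zero limit as $t\to0$.
\end{proof}

\subsubsection*{Density of the jets}

\begin{proposition}\label{prop:jets}
Suppose that $U$ satisfies a non-trivial algebraic differential equation with polynomial coefficients: a partial one in $(a,t)$ in case \textup{(A)}, an ordinary one in $a$ otherwise. Then $\psi_b(D^*)=0$ for all $b\in J$.
\end{proposition}

\begin{proof}
Let $k$ be the order of the equation, and assume that $\psi_b(D^*)\ne0$. Let $\mathcal G$ be the group generated by the four transvections $\Id-2N$, with $N\in\{N_b,N_{b'},\widetilde N_b,\widetilde N_{b'}\}$. All vectors of $\mathcal GD^*$ are holomorphic on one fixed neighborhood of the base point. By Lemma \ref{lem:refl} and Proposition \ref{prop:exchange}, each of them is a continuation of the principal configuration. Hence, for $D\in\mathcal GD^*$, the function $u_q=\Pi'_{T_0}(q)^2D_q$ satisfies the differential equation of $U$, once $q$ is taken as a coordinate in place of $z$.

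Choose a point $\zeta$ of this neighborhood such that:
\begin{itemize}
\item $\psi_b(D^*)$ does not vanish at $\zeta$;
\item the coefficients of the equation for $u_q$ do not all vanish at $\zeta$;
\item $(c_{qr},c_{pq})$ in case (A), or $c_{qr}$ in the other cases, is a system of local coordinates at $\zeta$.
\end{itemize}
This is possible by Lemma \ref{lem:coord}. Let $\mathcal J$ be the finite-dimensional $\C$-algebra of $k$-jets of functions at $\zeta$. By the third property, it is generated by $1$, $c_{qr}$ and $c_{pq}$. By the second, the jets of solutions of the equation lie in a proper Zariski closed subset $\mathcal E$ of the vector space $\mathcal J$.

Taking jets maps $\mathcal G$ into the complex algebraic group of invertible $\mathcal J$-affine transformations of $\mathcal J^{T_0}$. Let $\overline{\mathcal G}$ be the Zariski closure of the image, and $\mathfrak g$ its Lie algebra. For every $g\in\overline{\mathcal G}$, the jet $u_q$ attached to $gD^*$ still belongs to $\mathcal E$.

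If $N$ is one of our four matrices, then $\Id-2nN\in\overline{\mathcal G}$ for all integers $n$, hence for all complex $n$. Thus $N\in\mathfrak g$. By \eqref{eq:bracket} and \eqref{eq:bracket2}, the vector space $\{\varphi\in\mathcal J:\varphi N_b\in\mathfrak g\}$ is stable under multiplication by $c_{qr}$ and by $c_{pq}$. It contains $1$, so it is all of $\mathcal J$. Exponentiating, we find that $\Id+\varphi N_b\in\overline{\mathcal G}$ for all $\varphi\in\mathcal J$.

The coordinate of index $q$ of $(\Id+\varphi N_b)D^*$ is
\[
D_q^*+\varphi\,\psi_b(D^*)\,(v_b)_q.
\]
Both $\psi_b(D^*)$ and $(v_b)_q$ are units of $\mathcal J$, so this coordinate takes every value in $\mathcal J$. Hence $\mathcal E=\mathcal J$, a contradiction.
\end{proof}

\subsubsection*{Behavior at infinity}

\begin{lemma}\label{lem:notfixed}
There is $b\in J$ such that $\psi_b(D^*)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\psi_b(D^*)=0$. Then the polynomial \eqref{eq:Psi} is a multiple of $(\xi-b)^2$. Consider the linear form on quadratic polynomials defined by
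\[
1\mapsto1,\qquad\xi\mapsto(a_0+b)/2,\qquad\xi^2\mapsto a_0b.
\]
It sends $(a-\xi)^2$ to $(a-a_0)(a-b)$, so it vanishes on $\Psi$. This gives
\begin{multline}\label{eq:polar}
\sum_{a\in I}\frac{U(a)}{\Pi_I'(a)^2(a-a_0)(a-b)}\\
=\frac\varepsilon2\Bigl(h_i(I\cup\{a_0\})h_j(I\cup\{b\})+h_i(I\cup\{b\})h_j(I\cup\{a_0\})\Bigr).
\end{multline}
We continue this identity outside $\Gamma$ and let $z\to\infty$, with $t=t_0$ in case (A).

Factor $a^m(\ell(a)-z)=\Pi_I(a)\Lambda_z(a)$. For $a\in I$ we have $a^m\ell'(a)=\Pi_I'(a)\Lambda_z(a)$. So for large $z$ the left side of \eqref{eq:polar} equals
\begin{equation}\label{eq:contour}
\frac1{2\pi\mathrm i}\oint_{|a|=1/2}\frac{a^m}{\Pi_I(a)}\,\frac{\Lambda_z(a)F(a,a)}{(a-a_0)(a-b)}\,da.
\end{equation}
On this circle, $\Pi_I(a)/a^m$ and $-\Lambda_z(a)/z$ are the two Wiener--Hopf factors of $1-\ell(a)/z$. Their logarithms are the parts of $\log(1-\ell(a)/z)$ with negative and with non-negative exponents. Therefore, uniformly on the circle,
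\[
\frac{a^m}{\Pi_I(a)}=1+\frac tz\sum_{k=1}^m\beta_ka^{-k}+O(z^{-2}),\qquad\Lambda_z(a)=-z+O(1).
\]
The term $1$ contributes nothing to \eqref{eq:contour}, by Cauchy's theorem. The left side of \eqref{eq:polar} is thus
\begin{equation}\label{eq:left}
-\frac1{a_0b}\Bigl(t\sum_{k=1}^m\beta_k\,[a^{k-1}]F(a,a)+o(1)\Bigr).
\end{equation}

In case (C), the sum in \eqref{eq:left} is positive, whereas the right side of \eqref{eq:polar} is zero. This is a contradiction.

In cases (A) and (B), the quantity \eqref{eq:left} tends to $0$. The right side of \eqref{eq:polar} is $\frac12a_0^{i+j}(\omega^i+\omega^j+o(1))$, where $\omega=\lim b/a_0$. Hence $\omega^{i-j}=-1$. As $b$ runs through $J$, the number $\omega$ runs through all $(M+1)$-th roots of unity other than $1$. Since $M+1\ge3$, these include a primitive root and its square, which cannot both satisfy $\omega^{i-j}=-1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pde} and \ref{thm:fixed}]
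By Proposition \ref{prop:jets} and Lemma \ref{lem:notfixed}, the function $U$ satisfies no non-trivial algebraic differential equation. Neither does $F(a,a)$, which differs from $U$ by a non-zero rational factor. Case (A) is Theorem \ref{thm:pde}, and cases (B) and (C) are Theorem \ref{thm:fixed}.
\end{proof}

\section{The Green function of the mirror walks}\label{sec:mirror}

In this section $m,M\ge1$ are arbitrary, $t\ne0$ is small, and $Q_s$ refers to the walk with step polynomial $P(x,1/y)$.

For $1/2\le|z|\le2$, split the roots of $\ell(a)=z$ into $I(z)$, $a_0(z)$ and $J(z)$ according to \eqref{eq:smallt}. Put $T=I\cup\{a_0\}$ and $O=J\cup\{a_0\}$, and write $J^{-1}$, $O^{-1}$ for the sets of inverses. By Rouch\'e's theorem, $T$ is the set of roots of modulus less than $3$, and this definition extends to $|z|\le2$. Likewise $I$ is the set of roots of modulus less than $1/4$, and this extends to $|z|\ge1/2$. Symmetric holomorphic functions of these sets are holomorphic in $z$. Define the polynomials
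\[
\Lambda_z(x)=\frac{x^m(\ell(x)-z)}{\Pi_I(x)},\qquad\Lambda^*_z(y)=\frac{y^{M+1}(\ell(1/y)-z)}{\Pi_{J^{-1}}(y)}.
\]

\begin{lemma}\label{lem:inversion}
Let $g$ be holomorphic on $\D$, and put $g_k(a)=a^kg(a)$. For $|x|,|y|<1/4$,
\begin{align*}
g(x)&=-\frac1{2\pi\mathrm i}\oint_{|z|=2/3}\frac{g_m[T(z)]}{\Lambda_z(x)}\,dz,\\
\frac{g(y)-g(0)}y&=\frac1{2\pi\mathrm i}\oint_{|z|=3/2}\frac{g_M[O(z)^{-1}]}{\Lambda^*_z(y)}\,dz.
\end{align*}
\end{lemma}

\begin{proof}
The recursion for divided differences gives
\[
\frac{g_m[T]}{\Lambda_z(x)}=\frac{g_m[I,x]}{\Lambda_z(x)}-\frac{g_m[T,x]}{\Lambda_z(x)/(x-a_0)}.
\]
The last denominator is a polynomial in $x$ with root set $J$, so the last term is holomorphic for $|z|\le2/3$. The first term is holomorphic for $|z|\ge2/3$. It equals $-g(x)/z+o(1/z)$ at infinity, because the roots of $I$ tend to $0$. This proves the first formula. Similarly,
\[
\frac{g_M[O^{-1}]}{\Lambda^*_z(y)}=\frac{g_M[J^{-1},y]}{\Lambda^*_z(y)}-\frac{g_M[O^{-1},y]}{\Lambda^*_z(y)/(y-1/a_0)}.
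\]
Here the first term is holomorphic for $|z|\le3/2$, and the last one for $|z|\ge3/2$. At infinity, the last numerator tends to $(g(y)-g(0))/y$ and the last denominator is equivalent to $-z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
The kernel of the mirror walk is $y(\ell(1/y)-\ell(x))/(1-xy)$. Set $W=yQ_s/(1-xy)$. This function is holomorphic on $\D^2$ and vanishes at $y=0$. As in \eqref{eq:kernel},
\[
\bigl(\ell(1/y)-\ell(x)\bigr)x^my^MW(x,y)=x^{m+i}y^{M+j}+\sum_{k<m}x^kA_k(y)+\sum_{l<M}y^lB_l(x).
\]
Let $|z|=2/3$ and $|z'|=3/2$. Take divided differences over $T(z)$ in $x$, and over $O(z')^{-1}$ in $y$. The two sums disappear, and $\ell(1/y)-\ell(x)=z'-z$ at all the nodes. The double divided difference of $x^my^MW$ is therefore
\[
\frac{h_i(T(z))\,h_j(O(z')^{-1})}{z'-z}.
\]
Applying Lemma \ref{lem:inversion} in each variable, we obtain
\begin{equation}\label{eq:integral}
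Q_s(x,y;t)=\frac{1-xy}{(2\pi\mathrm i)^2}\oint_{|z'|=3/2}\oint_{|z|=2/3}\frac{h_i(T(z))\,h_j(O(z')^{-1})}{(z-z')\,\Lambda_z(x)\,\Lambda^*_{z'}(y)}\,dz\,dz'.
\end{equation}
The integrand is algebraic in $(x,y,t,z,z')$ and holomorphic near the torus of integration. Algebraic functions are D-finite, and D-finiteness is preserved by integration over a fixed torus, see \cite{Li1,Li2}.
\end{proof}

\section{Walks with a finite orbit: the general case}\label{sec:general}

We now consider any walk satisfying \ref{H1}, and we fix $t\in(0,1)$ satisfying \ref{H2}. Let $-m_1$ and $-m_2$ be the lowest exponents of $x$ and $y$ in $P$.

For a polynomial $f=\sum f_{ij}x^iy^j$, put $Q_f=\sum f_{ij}Q_{(i,j)}$. Since $t<1$, this is the unique power series with summable coefficients such that $f$ is the part of $KQ_f$ with non-negative exponents. Write
\begin{equation}\label{eq:general}
KQ_f=f-A_f-B_f,\qquad A_f=\sum_{k=1}^{m_1}x^{-k}A_{f,k}(y),\quad B_f=\sum_{l=1}^{m_2}y^{-l}B_{f,l}(x),
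\end{equation}
where $A_f$ collects all monomials with a negative exponent of $x$. The functions $A_{f,k}$ and $B_{f,l}$ are holomorphic on $\D$, except for a possible pole at $0$. The $\ell^1$ norms of their coefficient sequences are at most a constant times that of $f$.

\subsubsection*{Construction of the holonomy group}
For $z\in\C$, form the bipartite graph with vertex set $R_1^{-1}(z)\sqcup R_2^{-1}(z)$, in which $x$ and $y$ are joined when $K(x,y)=0$. By \ref{H2}, there is a cofinite set $Z\subset\C$ over which the following holds:
\begin{itemize}
\item both fibers are unramified and avoid $0$ and $\infty$;
\item at each vertex, the Laurent polynomial $K(\cdot,y)$ or $K(x,\cdot)$ has simple roots, and its extreme coefficients do not vanish.
\end{itemize}
The roots in question are then the neighbors of the vertex. Let ${\bf F}_z$ be the field generated over $\C$ by the germs at $z$ of all vertices.

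For a set $\Omega$ of vertices, let $\mathcal W(\Omega)$ be the space of the following data:
\begin{itemize}
\item a linear combination $\alpha_y$ of $x^{-1},\ldots,x^{-m_1}$ for each vertex $y\in\Omega$;
\item a linear combination $\beta_x$ of $y^{-1},\ldots,y^{-m_2}$ for each vertex $x\in\Omega$;
\item a scalar $\varphi(x,y)$ for each edge of the whole graph,
\end{itemize}
subject to the relation $\alpha_y(x)+\beta_x(y)=\varphi(x,y)$ on every edge with both ends in $\Omega$. Let $\Omega(z)$ be the set of vertices lying in $\D$, and put $\mathcal W_z=\mathcal W(\Omega(z))$, with scalars in ${\bf F}_z$.

On the unit torus $|tP|<1$. So two vertices on $\partial\D$ are never adjacent. By Rouch\'e's theorem, a vertex $y\in\partial\D$ has exactly $m_1$ neighbors in $\D$, and a vertex $x\in\partial\D$ has exactly $m_2$. For $z'$ near $z$, the set $\Omega(z')$ consists of $\Omega(z)$, followed by continuity, and of some vertices that were on the circle at $z$. Consequently the restriction map
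\[
\mathcal W(\Omega(z'))\longrightarrow\mathcal W(\Omega(z))
\]
is an isomorphism. Its inverse is given by Lagrange interpolation at each new vertex.

Restrictions are compatible with each other, so these isomorphisms make $(\mathcal W_z)_{z\in Z}$ a local system. Denote by $H_\gamma$ the transport along a path $\gamma$. Fix $z_0\in Z$, and let $\pi^\circ\subset\pi_1(Z,z_0)$ be the subgroup of loops which bring every vertex back to itself. It has finite index, so it is finitely generated. For $\gamma\in\pi^\circ$, the map $H_\gamma$ is ${\bf F}_{z_0}$-linear. The \emph{holonomy group} is
\[
\mathcal H=\{H_\gamma:\gamma\in\pi^\circ\}\subset\mathrm{GL}(\mathcal W_{z_0}).
\]
Condition $(b)$ of Theorem \ref{thm:criterion} does not depend on $z_0$.

For small steps, take $xy\,\alpha_y(x)$, $xy\,\beta_x(y)$ and $xy\,\varphi(x,y)$ as coordinates. All relations then have coefficients $\pm1$, and $\mathcal H$ consists of integer matrices, as announced in the introduction.

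\subsubsection*{Holonomy and analytic continuation}
By \eqref{eq:general}, the data
\[
w_f(z)=\bigl(A_f(\cdot,y),\ B_f(x,\cdot),\ f(x,y)\bigr)
\]
define an element of $\mathcal W(\Omega(z))$ whose coordinates are holomorphic germs. These elements are compatible with restrictions. Hence the coordinates of $w_f(z_0)$ continue along any path $\gamma$ in $Z$, as combinations with algebraic coefficients of the coordinates of $w_f$ at the endpoint. For $\gamma\in\pi^\circ$, the continuation is
\begin{equation}\label{eq:monodromy}
H_\gamma^{-1}w_f(z_0).
\end{equation}

\begin{lemma}\label{lem:span}
Let $z\in Z$ be such that no vertex lies on $\partial\D$. As $f$ runs through the polynomials, the values at $z$ of the $w_f$ span the complex vector space $\mathcal W(\Omega(z))$.
\end{lemma}

\begin{proof}
Call an edge \emph{external} if one of its ends has modulus greater than $1$. The coefficients of the $\alpha_y$ and $\beta_x$, together with the values of $\varphi$ on external edges, are free coordinates on $\mathcal W(\Omega(z))$. Suppose that a linear form
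\[
\lambda(\alpha,\beta)+\sum_{e\text{ external}}c_e\varphi(e)
\]
vanishes on every $w_f$.

Taking $f=x^iy^j$, we see that the sequence $\sum_ec_ex_e^iy_e^j$ is bounded on $\N^2$. A suitable polynomial in the two shift operators isolates any one of its terms. So each sequence $c_ex_e^iy_e^j$ is bounded, and $c_e=0$.

It remains to show that $(\alpha,\beta)$ can be prescribed. Any polynomial $g$ equals $Q_f$, where $f$ is the part of $Kg$ with non-negative exponents. If $y^{m_2}$ divides $g$, then $B_f=0$, and $-A_f(\cdot,y)$ is the polar part at $0$ of $K(\cdot,y)g(\cdot,y)$. At a vertex $y$, the function $K(\cdot,y)$ has a pole of order exactly $m_1$. By interpolation in $y$, we can therefore give arbitrary values to the $\alpha_y$, with all $\beta_x=0$. Symmetrically, multiples of $x^{m_1}$ give arbitrary $\beta_x$, with all $\alpha_y=0$. Hence $\lambda=0$.
\end{proof}

We shall use two classical results. The first goes back to Riemann. Suppose that a multivalued holomorphic function on the sphere minus a finite set has a finite-dimensional space of branches, and that each branch grows at most polynomially in sectors at the punctures. Then the function is D-finite.

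The second is a consequence of Shirshov's height theorem, see \cite{DF}. Suppose that a $\C$-algebra satisfies a polynomial identity, and has a finite set of generators all of whose products are algebraic over $\C$. Then it is finite-dimensional.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume $(a)$, and let $f$ be a polynomial. Each $A_{f,k}$ and $B_{f,l}$ is a finite combination of sections of $Q_f$, so it is D-finite \cite{Li2}. Hence the coordinates of $w_f(z_0)$ are D-finite functions of $z$.

Let $H\in\mathcal H$. By \eqref{eq:monodromy}, the vectors $H^nw_f(z_0)$ are continuations of $w_f(z_0)$, so they span a finite-dimensional space over $\C$. Thus $\chi_f(H)w_f(z_0)=0$ for some non-zero polynomial $\chi_f\in\C[X]$.

Suppose that $H$ has a non-constant eigenvalue $\mu$. Let $\lambda\ne0$ be a linear form with algebraic coefficients such that $\lambda H=\mu\lambda$. Since $\chi_f(\mu)\ne0$, we get $\lambda(w_f(z_0))=0$, and this holds for every $f$. Evaluating at a generic point near $z_0$ contradicts Lemma \ref{lem:span}. This proves $(b)$.

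Assume now $(b)$. By the Cayley--Hamilton theorem, every element of $\mathcal H$ is algebraic over $\C$. The $\C$-span of $\mathcal H$ is a finitely generated algebra of matrices over a commutative field, so it satisfies a polynomial identity. By Shirshov's theorem it is finite-dimensional. Since $\pi^\circ$ has finite index, \eqref{eq:monodromy} shows that each coordinate of $w_f(z_0)$ has a finite-dimensional space of branches.

Let $z_*$ be a puncture, possibly $\infty$, and work in a small sector at $z_*$. Let $\Omega_*$ be the set of vertices whose limit at $z_*$ lies in $\D$. Since $K$ has no zero near the unit torus, the vertices with a limit on $\partial\D$ are pairwise non-adjacent, and each has exactly $m_1$ or $m_2$ neighbors in $\Omega_*$, according to its type. So the restriction from $\Omega(z)$ to $\Omega_*$ is again an isomorphism. In the sector, every branch is therefore a combination, with algebraic coefficients, of values of $f$ and of values of the $A_{f,k}$ and $B_{f,l}$ at vertices of $\Omega_*$. These functions are meromorphic on $\D$, so the branch grows at most polynomially.

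By Riemann's theorem, the coordinates of $w_f(z_0)$ are D-finite in $z$. Take $z_0=R_2(y_0)$ with $y_0\in\D$ generic, and substitute $z=R_2(y)$. This shows that each $A_{f,k}$ is D-finite in $y$. Likewise each $B_{f,l}$ is D-finite in $x$, and \eqref{eq:general} gives $(a)$.
\end{proof}

\end{document}
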